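# A short proof of Ginzburg's Ext–Hom theorem for pointwise pure sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main general result of Ginzburg's *Pointwise purity, derived Satake, and Symplectic duality* computes Ext groups from a pure complex to a !-pure complex as Hom groups between equivariant cohomology modules. We give a short proof whose core uses only Thom classes and the snake lemma. The contraction hypothesis of the theorem needs a correction: as printed, the statement is false. We prove the corrected statement, which covers the affine Grassmannians for which the theorem was designed. We also give a necessary and sufficient condition for the conclusion.

## 1. Statements

### Setting

We follow [G, §1.1]. We work over $\mathbb C$ with mixed Hodge modules and $k=\mathbb C$, or over a finite field with $k=\overline{\mathbb Q}_\ell$. Cohomology and Ext are geometric, that is, computed after forgetting the mixed structure. Ext and Hom denote direct sums over all degrees.

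Let $T$ be a split torus and $X$ a projective $T$-variety with $T$-stable strata $X_1,\dots,X_n$. Number the strata so that each $X_{\le i}=X_1\cup\dots\cup X_i$ is closed. No irreducibility is assumed. Put
$$H=H_T^\bullet,\qquad S=H(\mathrm{pt}),\qquad A=H(X).$$
The ring $S$ is a polynomial ring, hence a domain.

Let $\iota:Y\hookrightarrow X$ be a closed $T$-stable subvariety. Put $Y_i=Y\cap X_i$ and $\Sigma=\{i: Y_i\neq\emptyset\}$. We assume throughout:

* **S1.** Each $X_i$ is equivariantly isomorphic to a representation of $T$, with origin $x_i$. For $i\in\Sigma$, the subset $Y_i$ is a linear subspace.
* **S2.** $X_i^T=\{x_i\}$ for $i\in\Sigma$.

A *contraction at $x_i$* is a $T$-stable open neighbourhood $U$ of $x_i$ with a $\mathbb G_m$-action that commutes with $T$ and extends to a morphism $\mathbb A^1\times U\to U$ sending $0\times U$ to $x_i$. The action is understood to preserve the strata $U\cap X_j$. This is not spelled out in [G], but it cannot be omitted (Example 2).

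The third hypothesis of [G] is:

* **S3.** There is a contraction at $x_i$ for every $i\in\Sigma$.

A mixed equivariant complex is *$\ast$-pure* (resp. *!-pure*) if, for all $m$, the $m$-th cohomology sheaf of its $\ast$-restriction (resp. !-restriction) to each stratum is geometrically constant and pure of weight $m$. It is *pure* if it is both.

For $E\in D_T(X)$ and $F\in D_T(Y)$, taking cohomology gives a map of graded $A$-modules
$$h_F:\ \operatorname{Ext}_{D_T(X)}(E,\iota_*F)\longrightarrow \operatorname{Hom}_A(H(E),H(F)).$$
Theorem 1.1.1 of [G] asserts that, under S1–S3, $h_F$ is bijective for pure $E$ and !-pure $F$.

### Results

That assertion cannot be proved verbatim, because Example 1 contradicts it. The index set in S3 is too small. Define
$$\Sigma^+=\{i:\ \text{the connected component of }x_i\text{ in }X^T\text{ meets }Y\}\ \supseteq\ \Sigma .$$

* **S3⁺.** There is a contraction at $x_i$ for every $i\in\Sigma^+$.

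**Theorem 1.** *Assume S1, S2 and S3⁺. Then $h_F$ is an isomorphism for every pure $E$ on $X$ and every !-pure $F$ on $Y$.*

If $X^T$ is finite, for instance if $Y=X$, then $\Sigma^+=\Sigma$ and S3⁺ is just S3.

S3⁺ also holds in the applications of [G] to derived Satake. There $X$ is a closed union of Iwahori orbits in the affine Grassmannian of a reductive group $G$, and $T$ lies in a maximal torus $T_G$. Every point $t^\lambda$ has a contraction: the $t^\lambda$-translate of the big open cell is contracted to it by a cocharacter of $T_G\times\mathbb G_m^{\rm rot}$, and this torus preserves the Iwahori orbits.

We deduce Theorem 1 from a statement without weights. Call a complex *split* if it is a finite direct sum of shifts of the constant equivariant sheaf. Call it *$\ast$-split* (resp. *!-split*) if its $\ast$-restrictions (resp. !-restrictions) to all strata are split.

Put $M=H(E)$ and $E_i=H(E|_{x_i})$, and let $r_i:M\to E_i$ be the restriction map. For $a\in A$, let $a(x_i)\in S$ be its restriction to $x_i$. Let $S_i$ denote $S$ with $a\in A$ acting as $a(x_i)$.

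**Theorem 2.** *Assume S1 and S2, and let $E$ be $\ast$-split. Consider the following conditions.*

* **(a)** *$r_i$ is surjective for every $i\in\Sigma^+$.*
* **(b)** *For every $l\in\Sigma$, each $A$-linear map $M\to S_l$ equals $\psi\circ r_l$ for a unique $S$-linear map $\psi:E_l\to S$.*
* **(c)** *$h_F$ is an isomorphism for every !-split $F$ on $Y$.*

*Then* (a) $\Rightarrow$ (b) $\Leftrightarrow$ (c).

The proof shows that (b) is also equivalent to bijectivity of $h_F$ for all !-pure $F$. Thus (b) characterizes exactly when the conclusion of [G, Theorem 1.1.1] holds for $E$.

One can also keep S3 and change the conclusion instead.

**Corollary 3.** *Under S1–S3, for pure $E$ and !-pure $F$, taking cohomology gives*
$$\operatorname{Ext}_{D_T(X)}(E,\iota_*F)\cong\operatorname{Hom}_{H(Y)}(H(\iota^*E),H(F)).$$

### Earlier work, and what is new

The nonequivariant formula for IC sheaves is due to Soergel [So1] on flag varieties, and to Ginzburg [Gi] on suitable varieties with a $\mathbb C^*$-action. Ginzburg's argument was adapted by Bezrukavnikov–Yun [BY] to equivariant pure complexes, by Achar–Rider [AR, Theorem 4.1] to parity sheaves, and by Chen–Macerato–Nadler–O'Brien [CMNO] to the quaternionic affine Grassmannian. The version allowing a merely !-pure $F$ and non-isolated fixed points is due to [G]; it is used, for example, in [C]. The only earlier argument I know for this version is [G, §§4.1–4.2].

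That argument filters $E$ and $F$ simultaneously. It must therefore construct a sequence of Hom groups in which both arguments vary, and prove its exactness by hand. It also uses the localization theorem for arbitrary complexes, a lemma on the components of $X^T$, and purity of Ext groups via Verdier duality.

Our induction keeps $E$ fixed, which removes these steps.

* The Hom sequence is exact because Hom is left exact.
* The Ext sequence is short exact by the induction hypothesis itself.
* The one remaining case, condition (b), is a short computation with Thom classes.

Localization is used only for the constant sheaf, where it is immediate. It is not needed at all when every $x_i$ has a contraction.

The use of Thom classes of cells and the surjectivity statement in Lemma 5 go back to [Gi]. Filtering by costandard objects is in the spirit of Soergel's Hom formula for bimodules [So2]. No lemma of these papers is assumed. The proofs use only the six operations, homotopy invariance, the Thom isomorphism and, in §4, the basic rules for weights.

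## 2. Thom classes

Let $V$ be a representation of $T$ and $L$ a split complex on $V$. The following facts reduce at once to the case $L=k_V$.

* Restriction $H(V,L)\to H(L|_0)$ is bijective, and so is the natural map $\operatorname{Ext}(L,k_V)\to\operatorname{Hom}_S(H(L|_0),S)$.
* Multiplication by the Thom class $\theta\in H_c^{2\dim V}(V)$ is a bijection $H(V,L)\to H_c(V,L)$. The restriction of $\theta$ to $0$ is the product of the weights of $V$.

Let $\theta_i$ be the Thom class of $X_i$. For every complex $K$ on $X$ there is a long exact sequence
$$\cdots\to H_c(X_i,K)\xrightarrow{\,u_i\,} H(X_{\le i},K)\to H(X_{\le i-1},K)\to\cdots \tag{1}$$
For $K=k_X$, induction shows that all these groups live in even degrees. Hence the restrictions $A\to H(X_{\le i})$ are surjective. Choose a homogeneous $c_i\in A$ that restricts to $u_i(\theta_i)$. Then
$$c_i|_{X_{\le i-1}}=0\quad\text{for all } i,\qquad c_i(x_i)\ne0\quad\text{for } i\in\Sigma. \tag{2}$$
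The second assertion holds because, by S2, all weights of $X_i$ are nonzero.

We also need the following fact.

$(\dagger)$ *If $x_i$ and $x_l$ lie in different components of $X^T$, there is $a\in A$ with $a(x_i)=0\neq a(x_l)$.*

Indeed, in Thom bases each restriction $H_c(X_j)\to H_c(X_j^T)$ is multiplication by the product of the nonzero weights. By (1) and the five lemma, $A\to H(X^T)$ becomes bijective once these products are inverted. So a nonzero $S$-multiple of the idempotent of the component of $x_l$ extends to $X$.

## 3. Proof of Theorem 2

### (a) implies (b)

Put $M_i=\ker\big(M\to H(X_{\le i},E)\big)$, so that $M_n=0$. Consider the $A$-linear map
$$\gamma_i:\ E_i\ \cong\ H(X_i,E)\ \xrightarrow[\ \sim\ ]{\theta_i}\ H_c(X_i,E)\ \xrightarrow{\,u_i\,}\ H(X_{\le i},E).$$
Since $u_i$ is compatible with cup products,
$$\gamma_i(r_im)=(c_im)|_{X_{\le i}}\qquad\text{for all } m\in M. \tag{3}$$

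Fix $l\in\Sigma$ and an $A$-linear map $\varphi:M\to S_l$. We show by descending induction that $\varphi(M_i)=0$ for $i\ge l$. Suppose that $i>l$ and $\varphi(M_i)=0$, and let $m\in M_{i-1}$. By (1), $m|_{X_{\le i}}=\gamma_i(s)$ for some $s\in E_i$.

* If $i\in\Sigma^+$, write $s=r_im'$ using (a). By (3), $m-c_im'\in M_i$. Hence $\varphi(m)=c_i(x_l)\varphi(m')$, which is zero by (2).
* If $i\notin\Sigma^+$, take $a$ as in $(\dagger)$. Then $(am)|_{X_{\le i}}=\gamma_i(a(x_i)s)=0$. Hence $a(x_l)\varphi(m)=0$, and so $\varphi(m)=0$.

Thus $\varphi(M_l)=0$.

Now suppose $r_lm=0$. Then $c_lm\in M_l$ by (3), so $c_l(x_l)\varphi(m)=0$, and $\varphi(m)=0$ by (2). Therefore $\varphi$ factors uniquely through the surjection $r_l$. This proves (b).

### (b) is equivalent to (c)

Identify complexes on $Y$ with their direct images on $X$. For $l\in\Sigma$, let $j_l:Y_l\hookrightarrow Y$ be the inclusion and put $\nabla_l=Rj_{l*}k_{Y_l}$. Its !-restriction is $k$ on $Y_l$ and zero on the other strata, so it is both !-split and !-pure.

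By adjunction and §2,
$$H(\nabla_l)=S_l,\qquad \operatorname{Ext}(E,\nabla_l)=\operatorname{Ext}(E|_{Y_l},k_{Y_l})=\operatorname{Hom}_S(E_l,S).$$
Under these identifications, $h_{\nabla_l}$ is the map $\psi\mapsto\psi\circ r_l$. So (b) says exactly that every $h_{\nabla_l}$ is bijective. In particular, (c) implies (b).

Assume (b), and let $F$ be !-split. Put $F_i=v_{i*}v_i^!F$, where $v_i:Y\cap X_{\le i}\hookrightarrow Y$. Then $F_0=0$ and $F_n=F$. We show by induction that $H(F_i)$ is free over $S$ and that $h_{F_i}$ is bijective.

If $i\notin\Sigma$, then $F_i=F_{i-1}$. If $i\in\Sigma$, there is a distinguished triangle
$$F_{i-1}\to F_i\to N\xrightarrow{\ \delta\ }F_{i-1}[1],$$
where $N=Rj_{i*}j_i^!F$ is a finite sum of shifts of $\nabla_i$. So $H(N)$ is free and $h_N$ is bijective.

By (2), $c_i$ acts on $H(N)$ as a nonzero element of $S$, and it kills the free $S$-module $H(F_{i-1})$. Since $H(\delta)$ is $A$-linear, $H(\delta)=0$. Thus
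$$0\to H(F_{i-1})\to H(F_i)\to H(N)\to0$$
is exact, and $H(F_i)$ is free.

For any $f\in\operatorname{Ext}(E,N)$ we now have $H(\delta\circ f)=0$. Since $h_{F_{i-1}}$ is injective, $\delta\circ f=0$. So both rows of the following commutative diagram are exact:
$$\begin{array}{ccccccccc}
0&\to&\operatorname{Ext}(E,F_{i-1})&\to&\operatorname{Ext}(E,F_i)&\to&\operatorname{Ext}(E,N)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\operatorname{Hom}_A(M,H(F_{i-1}))&\to&\operatorname{Hom}_A(M,H(F_i))&\to&\operatorname{Hom}_A(M,H(N)).
\end{array}$$
The outer vertical maps are bijective. By the snake lemma, so is the middle one. ∎

## 4. Proof of Theorem 1 and Corollary 3

Weights enter only through two standard facts, which we prove for completeness. Recall that the degree $m$ part $S^m$ of $S$ is pure of weight $m$.

**Lemma 4.** *A $\ast$-pure complex is $\ast$-split, and a !-pure complex is !-split.*

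*Proof.* Let $L$ be the relevant restriction to a stratum. Since $T$ is connected, each $\mathcal H^pL$ is a constant equivariant sheaf. Its fibre $W_p$ is pure of weight $p$.

Let $m$ be the top degree in which $L$ has cohomology. The group of degree zero morphisms $\mathcal H^mL[-m]\to(\tau_{<m}L)[1]$ is filtered by subquotients of the groups $\operatorname{Hom}(W_m,W_p)\otimes S^{m-p+1}$ with $p<m$. It is therefore pure of weight $1$.

The connecting morphism of the truncation triangle lies in this group. It comes from the mixed category, so it has weight $0$ and must vanish. Thus $L\cong\tau_{<m}L\oplus\mathcal H^mL[-m]$, and we conclude by induction. ∎

**Lemma 5.** *If $E$ is pure and there is a contraction $U$ at $x_i$, then $r_i$ is surjective.*

*Proof.* We first show that $H(U,E)\to E_i$ is bijective. Each closed subset $U_j=U\cap X_{\le j}$ is stable under $\mathbb G_m$, hence under $\mathbb A^1$. So it is either empty or $\mathbb A^1$-contractible to $x_i$.

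Forgetting equivariance, the map $R\Gamma(U,K)\to K_{x_i}$ is therefore an isomorphism for $K=k_{U_j}$. These sheaves generate a triangulated category containing $E|_U$, so the same holds for $K=E|_U$. The Leray spectral sequence over $BT$ now gives $H(U,E)\cong E_i$. It also shows that $H^m(U,E)$ is pure of weight $m$.

Let $z:X\setminus U\hookrightarrow X$ be the inclusion. The functors $Rf_*$ and $f^!$ preserve complexes of weight $\ge0$ ([BBD, 5.1.14], [Sa]). The complex $E$ is an iterated extension of the $\ast$-direct images of its !-restrictions to the strata, and these restrictions have weight $0$. So $E$ has weights $\ge0$. It follows that $H^{m+1}(z^!E)$ has weights $\ge m+1$, again using the Leray spectral sequence. Hence the second map in the exact sequence
$$H^m(E)\to H^m(U,E)\to H^{m+1}(z^!E)$$
is zero. ∎

**Proof of Theorem 1.** By Lemma 4, $E$ is $\ast$-split and $F$ is !-split. Lemma 5 and S3⁺ give condition (a). Apply Theorem 2. ∎

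**Proof of Corollary 3.** For $l\in\Sigma$, the map $r_l$ is surjective by Lemma 5, and it factors through $H(\iota^*E)$. So the $\ast$-split complex $\iota^*E$ satisfies (a) for the pair $(Y,Y)$ in place of $(X,Y)$. Apply Theorem 2 to that pair, and use the adjunction $\operatorname{Ext}(E,\iota_*F)=\operatorname{Ext}(\iota^*E,F)$. ∎

## 5. Why S3 needs correcting

This section is not used in the proofs above. Both examples are over $\mathbb C$.

### Example 1: S1–S3 do not suffice

Let $X\subset\mathbb P(1,1,1,2)$, with coordinates $[p:s:q:z]$, be the irreducible surface
$$z^2=p^2(s^2-4pq).$$
It is the image of the finite map
$$\pi:\mathbb P^1\times\mathbb P^1\to X,\qquad ([a:b],[c:d])\mapsto[\,ac:ad+bc:bd:ac(ad-bc)\,],$$
which glues the two lines $a=0$ and $c=0$ to each other. Stratify $X$ as follows.

| Stratum | Preimage under $\pi$ |
|---|---|
| $X_1=\{p=s=0\}$, a point | one point |
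| $X_2=\{p=0,\ s\ne0\}\cong\mathbb A^1$ | two disjoint copies of $X_2$ |
| $X_3=\{p\neq0\}\cong\mathbb A^2$ | one copy of $X_3$ |

Let $E=\pi_*k$. By base change, its $\ast$-restriction to a stratum of codimension $e$ is a sum of copies of $k$, and its !-restriction is a sum of copies of $k(-e)[-2e]$. So $E$ is pure.

Let $T=\mathbb G_m$ act trivially, and take $Y=X_1$ and $F=k_Y$. Then S1 and S2 hold. So does S3: on the chart $q=1$, the action
$$t\cdot(p,s,z)=(t^2p,\,ts,\,t^3z)$$
preserves the strata and contracts the chart to $x_1$.

Both $E$ and $\iota_*F$ are sheaves, so $\operatorname{Ext}^{-2}(E,\iota_*F)=0$. On the other hand, writing $\mathrm H^\bullet$ for ordinary cohomology,
$$A=S\otimes \mathrm H^\bullet(X),\qquad M=S\otimes \mathrm H^\bullet(\mathbb P^1\times\mathbb P^1).$$
Here $\dim \mathrm H^2(X)=1$, while $\dim \mathrm H^2(\mathbb P^1\times\mathbb P^1)=2$. Choose a nonzero linear form on the latter space that kills $\pi^*\mathrm H^2(X)$. Extend it by zero to the other degrees, and then $S$-linearly. The result is a nonzero $A$-linear map $M\to S_1=H(F)$ of degree $-2$. **So $h_F$ is not surjective.**

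For an example with a faithful action, multiply $X$ and $Y$ by $\mathbb P^1$ with its standard action and cells, and pull back $E$ and $F$.

The gap in [G] is the case $Y_\lambda=\emptyset$ of Lemma 4.2.2(3). There, an $A$-linear map out of the cohomology of $E$ is taken to factor through restriction to the complement of $X_\lambda$. In this example that fails for the stratum $X_2$.

### Example 2: contractions must respect the strata

Let $X=Y\subset\mathbb P^6$ be the smooth quintic del Pezzo threefold [MU]. It is defined by
$$a_0a_4-4a_1a_3+3a_2^2=a_0a_5-3a_1a_4+2a_2a_3=a_0a_6-9a_2a_4+8a_3^2=0$$
and the images of these equations under $a_j\leftrightarrow a_{6-j}$. Let $T=\mathbb G_m$ act on $a_j$ with weight $j$.

Solving the equations identifies the chart $a_0=1$ with $\mathbb A^3$, with coordinates $a_1,a_2,a_3$. It also identifies the chart $a_1=1$ with $\mathbb A^3$, with coordinates $a_0$, $a_2$ and $b=a_5+a_2a_4/2$. The charts $a_6=1$ and $a_5=1$ are symmetric to these. The torus acts linearly on all four charts, with nonzero weights.

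Stratify $X$ by the last nonzero coordinate, which is $a_0$, $a_1$, $a_5$ or $a_6$. The strata $X_1,\dots,X_4$ are linear subspaces of the four charts, so S1 and S2 hold. Dilations of the charts satisfy every requirement of S3⁺ except preservation of the strata.

Let $W=X\cap\{a_6=0\}=X_{\le3}$, and let $E$ be its intersection complex, normalized to be $k$ on $X_3$. In the chart $a_1=1$ we have $X_2=\{a_2=b=0\}$ and
$$a_6\equiv b\,(3a_2-a_0^3b/18)\pmod{(a_2,b)^3}.$$
So along $X_2$ the surface $W$ has two smooth transverse branches, which are not exchanged by monodromy. Hence $E|_{X_2}=k^2$. The stalk at $x_1$ is pure because $T$ itself contracts the chart $a_0=1$ [Sp]. Thus $E$ is $\ast$-pure, and it is pure by self-duality.

Write $S=k[u]$ with $\deg u=2$. Then $E_2=S\oplus S$, while $M^0=k$ and $M^{<0}=0$. Choose a nonzero $\psi:E_2\to S$ of degree zero that kills $r_2(M^0)$. Then $\psi r_2(M)\subset uS$, so $u^{-1}\psi r_2:M\to S_2$ is a well-defined $A$-linear map. Condition (b) would force $\psi$ to be divisible by $u$, which it is not. Hence $h_{\nabla_2}$ is not an isomorphism.
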